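# Solving the Schlesinger Equations at a Critical Point: Arbitrary Monodromy Data, Number of Poles and Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical behavior of the solutions of the Schlesinger equations is studied when a group of poles collides, with no assumption on the monodromy or on the local exponents. In rank two, for any number of poles in general position, every solution belongs to one of three classes, and the class is read from the monodromy by a simple rule. In any rank, and for all positions of the poles, the leading behavior is a power times a quotient of two trigonometric-logarithmic polynomials. A finite list of formulae covers all the solutions with bounded local exponents. Convergent full expansions are obtained, also for nested collisions. For the sixth Painlevé equation they converge on the whole universal covering of $\mathbb C\setminus\{0,1\}$.

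## 1 Introduction

The sixth Painlevé equation
$$
y''=\frac12\Big[\frac1y+\frac1{y-1}+\frac1{y-x}\Big]y'^2-\Big[\frac1x+\frac1{x-1}+\frac1{y-x}\Big]y'+\frac{y(y-1)(y-x)}{x^2(x-1)^2}\Big[\alpha+\frac{\beta x}{y^2}+\frac{\gamma(x-1)}{(y-1)^2}+\frac{\delta x(x-1)}{(y-x)^2}\Big]\tag{PVI}
$$
is the first member of a large family. The $N\times N$ Fuchsian system
$$
\frac{d\Psi}{d\lambda}=\sum_{i=1}^n\frac{A_i}{\lambda-t_i}\,\Psi,\qquad A_\infty:=-\sum_i A_i,\tag{1}
$$
keeps its monodromy when the residues satisfy the *Schlesinger equations*
$$
dA_i=-\sum_{j\ne i}[A_i,A_j]\,d\ln(t_i-t_j).\tag{2}
$$
For $N=2$ one obtains the Garnier systems. Take in particular $t=(0,x,1)$, residues $A_0,A_x,A_1$ with eigenvalues $\pm\theta_0/2,\pm\theta_x/2,\pm\theta_1/2$, and $A_\infty=-\frac{\theta_\infty}2\sigma_3\neq0$, where $\sigma_3={\rm diag}(1,-1)$. Then
$$
y=\frac{x(A_0)_{12}}{x(A_0+A_1)_{12}-(A_1)_{12}}\tag{3}
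$$
solves PVI with $2\alpha=(\theta_\infty-1)^2$, $2\beta=-\theta_0^2$, $2\gamma=\theta_1^2$, $2\delta=1-\theta_x^2$. All solutions other than $0,1,x$ arise in this way [11].

The critical points of (2) are the collisions of poles. We mostly consider
$$
t_i=xb_i\quad(i\le k),\qquad t_j=c_j\quad(j>k),\qquad 2\le k<n,\qquad x\to0.\tag{4}
$$
The $b_i$ are distinct, and the $c_j$ are distinct and nonzero. After a rescaling, $|b_i|\le1\le|c_j|$. The annulus $|x|<|\lambda|<1$ is called the *neck*, and $M$ is the monodromy along it. To solve the equations, in the sense of [4, 6], is to find the behavior as $x\to0$ and to express it through the monodromy data.

### 1.1 The Known Critical Behaviors

◇ **Power type.** Sato, Miwa and Jimbo [14] and Jimbo [10] constructed solutions which tend to a pair of smaller Fuchsian systems. The residue $\Lambda$ shared by the two systems must have eigenvalues whose real parts differ by less than 1.

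◇ **Inverse oscillatory type.** For PVI put ${\rm Tr}\,M=2\cos\pi\sigma$. The boundary case $\Re\sigma=1$, $\sigma\neq1$, is the main result of Guzzetti [6]:
$$
1/y=iA\sin\big(i(1-\sigma)\ln x+\phi\big)+B+O(x).\tag{5}
$$
His proof uses the symmetry $y\mapsto x/y$, which is special to PVI. The connection formulae are derived for non-integer $\theta$'s, and the expansions are asserted for small $|x|$ and bounded $\arg x$.

◇ **Logarithmic, Taylor and reducible types.** For PVI these are collected in the table of [7], which is conjectured there to be complete. Convergent matrix series for four poles in rank two are constructed in [15].

◇ **More poles, higher rank.** Bolibruch [2] studied isomonodromic collisions by means of vector bundles. Vyugin [17] states local expansions in rank two when two poles meet, with a sketch of proof; we do not use them. The Fredholm determinants of [5, 3] give full expansions of tau functions, provided that certain auxiliary Riemann–Hilbert problems are solvable. For a related equation with an irregular pole, Tang and Xu [16] describe almost all solutions.

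### 1.2 Results of the Paper

The results concern *every* solution. Resonant, reducible and scalar monodromy are allowed.

**1)** In rank two, for any $n$ and $k$, the critical behaviors are classified when $(b,c)$ is in general position (Theorem 1). There are three classes. One of them extends (5) to all Garnier systems. For four poles no position is excluded.

**2)** The analogue of (5) is found in any rank (Proposition 1). Moreover, in any rank and for all positions, a *finite* list of formulae gives the leading behavior of all the solutions with bounded local exponents (Theorem 2). So a finite complete table exists for every Schlesinger system.

**3)** Every solution is a quotient of series which converge in a domain independent of the solution, also for nested collisions (Theorem 3). For PVI this domain can be taken to be the whole universal covering of $\mathbb C\setminus\{0,1\}$.

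**4)** The connection formulae of PVI, for ${\rm Tr}\,M\ne\pm2$, are put in a form which holds for all $\theta$'s (Proposition 2).

We do not write down the table of Theorem 2 in general: the proof gives no explicit bound for its size. Leading terms are extracted only for a single colliding group. For PVI we work with the matrices, and do not compare the degenerate cases with the entries of [7] one by one.

The paper is organized as follows.

- Section 2: isomonodromic deformations and the two limit systems.
- Section 3: statement of the critical behaviors.
- Section 4: proofs of Proposition 1 and Theorem 1.
- Section 5: the connection problem.
- Section 6: the full expansion.
- Section 7: proof of Theorem 2.
- Appendix: two facts on splitting types.

## 2 Isomonodromic Deformations and Limit Systems

### 2.1 The bundle of a solution

Let $\Psi^0$ be a fundamental matrix of (1) at an initial position of the poles, where the solution of (2) is holomorphic. The row vectors $g\Psi^0$, with $g$ holomorphic, are the sections of a trivial bundle $\mathcal E$ on the sphere, with the logarithmic connection $d/d\lambda$. Away from the poles, a section is just a multivalued row vector with the monodromy of $\Psi^0$. The flat sections are the constant rows. A *frame* is a matrix whose rows form a basis of sections.

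Now move the poles holomorphically, over a simply connected base. Keep the monodromy, and near each pole keep the frame $\Psi^0(\zeta)$, where $\zeta$ is a local coordinate centered at the moving pole. This is Malgrange's deformation [13]. The bundle does not depend on the choice of the $\zeta$'s. It has degree zero and is trivial off a proper analytic subset of the base.

A global frame $\Psi$ is *normalized* if $\Psi\,\Psi^0(\zeta)^{-1}=I$ at the pole $\infty$. There we write $\zeta=\rho/\lambda+O(\lambda^{-2})$, with $\rho=1$ at the initial position. Except in Section 6, $\rho\equiv1$.

**Lemma 1.** *If $A_i$ are the residues of the normalized frame, then $\rho^{-A_\infty}A_i\rho^{A_\infty}$ is the given solution of (2).*

*Proof.* Near each pole, $\Psi$ is a holomorphic invertible matrix times $\Psi^0(\zeta)$. So the total differential $d\Psi\,\Psi^{-1}$ has logarithmic poles. By Liouville's theorem and the normalization, it equals $\sum A_i\,d\ln(\lambda-t_i)+A_\infty d\ln\rho$. The factor $\rho^{-A_\infty}$ removes the last term. The integrability condition is then (2), and the initial values agree. □

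### 2.2 The limit systems

Call $\Lambda$ *admissible* if $e^{2\pi i\Lambda}=M$ and the real parts of its eigenvalues $\nu_1,\dots,\nu_N$ differ by less than 1. Such a $\Lambda$ always exists, and it is a polynomial in $M$. Put $\mu=\lambda/x$ and cut $\mathcal E$ along the neck. We obtain two bundles with logarithmic connections, both independent of $x$:

- $\mathcal E_{\rm in}$ on the $\mu$-sphere, with poles $b_i$, extended to the *node* $\mu=\infty$ by the frame $\mu^\Lambda$;
- $\mathcal E_{\rm out}$ on the $\lambda$-sphere, with poles $c_j,\infty$, extended to the node $\lambda=0$ by the frame $\lambda^\Lambda$.

Their degrees add up to zero, by the Fuchs relation. When $b$ and $c$ vary, they undergo their own isomonodromic deformations. Gluing them by $\mu=\lambda/x$ gives the deformation of Section 2.1.

By the Birkhoff–Grothendieck theorem, $\mathcal E_{\rm in}\cong\bigoplus\mathcal O(-\kappa_a)$ and $\mathcal E_{\rm out}\cong\bigoplus\mathcal O(\kappa'_a)$. Hence they have frames, away from the nodes, of the form
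$$
\Psi_{\rm in}=\mu^{\kappa}G_{\rm in}(\mu)\,\mu^\Lambda,\qquad \Psi_{\rm out}=C\lambda^{\kappa'}G_{\rm out}(\lambda)\,\lambda^\Lambda .\tag{6}
$$
Here $\kappa,\kappa'$ are integer diagonal matrices. The matrices $G_{\rm in}$ and $G_{\rm out}$ are holomorphic and invertible for $1<|\mu|\le\infty$ and $|\lambda|<1$ respectively. The constant matrix $C$ normalizes $\Psi_{\rm out}$ at $\infty$.

The frames (6) solve linear systems with rational coefficients, the *limit systems*. They have simple poles at $b_i$ and $c_j$, with residues $\hat A_i$ and $\hat A_j$, and possibly a higher pole at the node. By construction *they have the monodromy matrices of the given solution*, and they determine it.

The matching method [10, 8] will be used in the following form.

**Lemma 2.** *Let $\Phi_+$ and $\Phi_-$ be frames of $\mathcal E$ over $|\lambda|\le\frac12$ and $|\lambda|\ge\frac12$, with $\Phi_-$ normalized. Suppose that $\Phi_+\Phi_-^{-1}=I+O(\varepsilon)$ in a fixed neighborhood of $|\lambda|=\frac12$. If $\varepsilon$ is small enough, then $\mathcal E$ is trivial and $\Psi=R_\pm\Phi_\pm$, with $R_\pm=I+O(\varepsilon)$ holomorphic.*

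This is the small norm theorem for Riemann–Hilbert problems [4, Chapter 8], which is proved by a Neumann series.

## 3 Critical Behavior at $x=0$

From now on $x\to0$ in an arbitrary sector of the universal covering. The index $i$ refers to the colliding poles and $j$ to the others.

Adding an integer to $\Lambda$, we can arrange that $d:={\rm Tr}\,\kappa={\rm Tr}\,\kappa'$ satisfies $0\le d<N$. We begin with the case in which both splittings are as even as this degree allows.

**Proposition 1 [Inverse oscillatory behaviors in any rank].** *Suppose that $\kappa=\kappa'={\rm diag}(I_d,0)$. Put $\Gamma=G_{\rm in}(\infty)x^{-\Lambda}$, and let $(\xi\ \ \omega)$ be the last $N-d$ rows of $\Gamma G_{\rm out}(0)^{-1}$, with $\omega$ square. Where $\det\omega\ne0$ define*
$$
\eta=\omega^{-1}\xi,\qquad W=\begin{pmatrix}0&0\\ \eta&0\end{pmatrix},\qquad Q(\lambda)=C\lambda^\kappa(I+W)G_{\rm out}(\lambda)\Gamma^{-1}\lambda^{-\kappa}.
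$$
*Then $Q$ is holomorphic and invertible for $|\lambda|<1$. Wherever $\varepsilon:=|x|(1+\|\eta\|)^2\|x^\Lambda\|\,\|x^{-\Lambda}\|$ is small enough,*
$$
\begin{aligned}
A_j&=S_j\hat A_jS_j^{-1},& S_j&=(I+O(\varepsilon))\,(I+CWC^{-1}/c_j),\\
A_i&=S_i\,x^\kappa\hat A_ix^{-\kappa}S_i^{-1},\qquad& S_i&=(I+O(\varepsilon))\,Q(xb_i).
\end{aligned}\tag{7}
$$

For $d=0$ this is the power type behavior. In general, $\eta$ solves a matrix Riccati equation in $\ln x$ with constant coefficients. It can oscillate when eigenvalues of $\Lambda$ have the same real part.

### 3.1 Rank two

Let $N=2$ and ${\rm Tr}\,A_i=0$ for all the poles. Let $v$ be a common eigenvector of the monodromy matrices of the colliding poles, for loops lying in $|\lambda|<1$. At $t_i$, the solution $\Psi v$ equals $(\lambda-t_i)^{e_i}$ times a nonvanishing holomorphic vector, where $e_i$ is an eigenvalue of $A_i$. We call
$$
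s=2\sum_{i\le k}e_i
$$
an *inner exponent*. The *outer exponents* are defined in the same way from the remaining poles, with $\infty$ included. There are finitely many such numbers, and none if both groups of matrices are irreducible.

Define $\sigma$ by the following rule.

> If some inner or outer exponent has real part greater than 1, then $\sigma$ is one with the largest real part. Otherwise $2\cos\pi\sigma={\rm Tr}\,M$ and $0\le\Re\sigma\le1$.

**Theorem 1.** *For every branch of every solution there is an open dense set of positions $(b,c)$ on which the following holds, for some $\epsilon>0$. If $n=3$, this set contains all positions.*

**(a) [Power type]** *If $\Re\sigma<1$, both limit systems are Fuchsian, $\Lambda=\sum_{i\le k}\hat A_i$ has eigenvalues $\pm\sigma/2$, and*
$$
A_j=\hat A_j+O(x^\epsilon),\qquad A_i=S_i\,x^\Lambda\hat A_ix^{-\Lambda}S_i^{-1},\qquad S_i=C+O(x^\epsilon).\tag{8}
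$$

**(b) [Inverse oscillatory or inverse logarithmic type]** *If $\Re\sigma=1$, there are functions $\xi$ and $\omega\not\equiv0$ in the span of $x^{\pm(\sigma-1)/2}$, or of $1$ and $\ln x$ if $\sigma=1$, such that*
$$
A_j=\Big(I+\frac{\xi E}{\omega c_j}\Big)\hat A_j\Big(I-\frac{\xi E}{\omega c_j}\Big)+O(x^\epsilon),\qquad
xA_i=\frac{(\hat A_i)_{21}}{\omega^2}\,E+O(x^\epsilon).\tag{9}
$$
*Here $E=C\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)C^{-1}$. The estimates are uniform on sets where $|\omega|$ is bounded below, and any $\epsilon<1$ is allowed.*

**(c) [Triangular type]** *If $\Re\sigma>1$ and $\sigma$ is an inner exponent, then (8) holds with $\Lambda$ replaced by $D=\frac\sigma2\sigma_3$. The $\hat A_i$ are upper triangular, with diagonal $(e_i,-e_i)$, so that $A_i\to e_iC\sigma_3C^{-1}$. If $\sigma$ is an outer exponent, the same holds after exchanging the two groups of poles by $\lambda\mapsto x/\lambda$ and conjugating all residues by a matrix depending on $x$.*

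*In each case the matrices with a hat are the residues of limit systems which have the monodromy of the solution. In (c) these systems are formed with the frame (12) below in place of $z^\Lambda$.*

For $n\ge4$ at least one limit system depends on $b$ or $c$ through a smaller Schlesinger system. That system may have movable poles, and this is why some positions are excluded.

**Remark.** For PVI, formula (3) reads $1/y=1-(1-x)(A_1)_{12}/\big(x(A_0)_{12}\big)$. If $(\hat A_0)_{21}E_{12}\ne0$, then (9) gives
$$
\frac1y=1-\frac{\big[(\omega I+\xi E)\hat A_1(\omega I-\xi E)\big]_{12}}{(\hat A_0)_{21}E_{12}}+O(x^\epsilon).\tag{10}
$$
The leading term is a quadratic form in $x^{\pm(\sigma-1)/2}$, which is the behavior (5). For $\sigma=1$ it is a polynomial in $\ln x$ of degree at most two.

### 3.2 Arbitrary rank

**Theorem 2 [A finite table].** *Fix $N,n,k$, a number $h$, and a polynomial $f$ in $x$ and in the entries of $A_1,\dots,A_n$. There is a constant $K$ with the following property.*

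*Take any position $(b,c)$ and any solution which is holomorphic at some point of the curve (4). Suppose that the eigenvalues of $A_1,\dots,A_n,A_\infty$ have real parts in $[-h,h]$. Then either $f\equiv0$ on this solution, or*
$$
f=x^{r}\,\frac{L_1(x)+O(x^\epsilon)}{L_0(x)+O(x^\epsilon)},\qquad -K\le r\le K,\quad\epsilon>0.\tag{11}
$$
*Here $L_0$ and $L_1$ are nonzero sums of at most $K$ terms $c\,x^{i\varphi}(\ln x)^l$, with $\varphi$ real and $l\le K$.*

*The exponents $r,\varphi$ come from a finite list of integer combinations of $1,\nu_1,\dots,\nu_N$, by taking real and imaginary parts. The coefficients $c$ come from a finite list of rational functions of $b$, $c_j$, $\Lambda$, $C$, $G_{\rm in}(\infty)$, $G_{\rm out}(0)$ and the coefficients of the limit systems. Both lists are independent of the solution.*

Taking quotients, the same holds for rational functions such as (3). The dependence on $h$ cannot be avoided: for $\alpha=0$, PVI has solutions $y\sim a\,x^{-\sqrt{2\gamma}}$ [7, Table 1].

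## 4 Proofs of Proposition 1 and Theorem 1

### 4.1 Proof of Proposition 1

The last $N-d$ rows of $(I+W)G_{\rm out}(0)$ are $\omega^{-1}$ times the last $N-d$ rows of $\Gamma$. So the last $N-d$ rows of $(I+W)G_{\rm out}(0)\Gamma^{-1}$ are $(0\ \ \omega^{-1})$. Conjugation by $\lambda^\kappa$ divides only the lower left block by $\lambda$, hence $Q$ is holomorphic at $0$. Its determinant does not vanish.

Take the frames
$$
\Phi_-=\Big(I+\frac{CWC^{-1}}\lambda\Big)\Psi_{\rm out}=Q\lambda^\kappa\,\Gamma\lambda^\Lambda,\qquad
\Phi_+=Qx^\kappa\Psi_{\rm in}(\lambda/x)=Q\lambda^\kappa G_{\rm in}(\lambda/x)x^{-\Lambda}\lambda^\Lambda .
$$
Near $|\lambda|=\frac12$,
$$
\Phi_+\Phi_-^{-1}=Q\lambda^\kappa\,G_{\rm in}(\lambda/x)G_{\rm in}(\infty)^{-1}\lambda^{-\kappa}Q^{-1}=I+O\big(|x|\,\|Q\|\,\|Q^{-1}\|\big)=I+O(\varepsilon).
$$
Apply Lemma 2 and take residues. This gives (7). □

### 4.2 Degrees of flat lines

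Let $N=2$. Since $\det\Psi$ is constant, $(-v_2,v_1)\Psi^{-1}$ is a constant multiple of $(-(\Psi v)_2,(\Psi v)_1)$. So common eigenvectors $v$ correspond to flat line subbundles, with the same local exponents $e_i$. The degree of a flat line subbundle is the sum of its exponents at all the marked points. Thus, for an eigenvalue $\nu$ of $\Lambda$, a flat line has degree

- $s/2+\nu$ in $\mathcal E_{\rm in}$, where $s$ is its inner exponent;
- $s/2-\nu$ in $\mathcal E_{\rm out}$, where $s$ is its outer exponent.

A line which is flat on both sides is a subbundle of the trivial bundle $\mathcal E$. Therefore its inner and outer exponents satisfy
$$
(s_{\rm in}+s_{\rm out})/2\le0.\tag{$*$}
$$

We use Lemma 4 of the Appendix. It says that, in general position, a splitting $\mathcal O(a)\oplus\mathcal O(a')$ with $a-a'\ge2$ can occur only if $\mathcal O(a)$ is flat. When there are three marked points, every position is general.

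### 4.3 Case (a)

Take $\Lambda$ admissible, with eigenvalues $\pm\sigma/2$. Both bundles have degree 0. All inner and outer exponents have $\Re s\le1$, so each flat line has degree less than 1. By Lemma 4, both bundles are trivial in general position.

Normalize $G_{\rm in}(\infty)=G_{\rm out}(0)=I$ and apply Proposition 1 with $d=0$. Here $Q(xb_i)=C(I+O(x))x^\Lambda$ and $\varepsilon=O(|x|^{1-\Re\sigma}|\ln x|^2)$. This gives (8).

### 4.4 Case (b)

Take $\Lambda$ with eigenvalues $\sigma/2-1$ and $-\sigma/2$. Both have real part $-\frac12$. The degrees of $\mathcal E_{\rm in}$ and $\mathcal E_{\rm out}$ are $-1$ and $1$, and their flat lines have degree at most $0$ and $1$ respectively. By Lemma 4, in general position
$$
\mathcal E_{\rm in}\cong\mathcal O(-1)\oplus\mathcal O,\qquad\mathcal E_{\rm out}\cong\mathcal O(1)\oplus\mathcal O .
$$
So Proposition 1 applies with $d=1$.

Normalize $\det G_{\rm in}(\infty)=\det G_{\rm out}(0)=1$. Replace $\Gamma$ by $x^{-1/2}\Gamma$, which does not affect (7) and makes $\det\Gamma=1$. Then $\xi$ and $\omega$ have the stated form, and
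$$
\omega=\det\begin{pmatrix}u_{\rm out}\\ u_{\rm in}\,x^{-\Lambda-1/2}\end{pmatrix}.
$$
Here $u_{\rm in}$ is the second row of $G_{\rm in}(\infty)$ and $u_{\rm out}$ is the first row of $G_{\rm out}(0)$. They span the fibers at the nodes of $\mathcal O\subset\mathcal E_{\rm in}$ and of $\mathcal O(1)\subset\mathcal E_{\rm out}$.

*We show that $\omega\not\equiv0$ in general position.* We have $\omega\equiv0$ exactly when $u_{\rm in}$ and $u_{\rm out}$ are proportional to the same left eigenvector $u$ of $\Lambda$. Suppose this happens on an open set of positions. The direction of $u_{\rm in}$ depends only on $b$, and that of $u_{\rm out}$ only on $c$. So the direction of $u$ is constant.

Let $\mathcal E'_{\rm in}$ and $\mathcal E'_{\rm out}$ consist of the sections whose value at the node lies in $\mathbb Cu$. They are again isomonodromic families of logarithmic connections, because $u$ is an eigenvector. They have degrees $-2$ and $0$, and they contain the above $\mathcal O$ and $\mathcal O(1)$. By Lemma 4 these two line bundles are flat. On the neck both are spanned by the constant row $u$. So they glue to a flat line of degree 1 in $\mathcal E$, which contradicts $(*)$.

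The condition $\omega\equiv0$ is analytic. It is invariant under affine maps of $b$ and dilations of $c$, which multiply $u_{\rm in}$ and $u_{\rm out}$ by powers of the form $a^\Lambda$. For $n=3$ these maps act transitively, so the condition never holds.

Where $|\omega|$ is bounded below, $\eta$, $\Gamma^{\pm1}$ and $Q^{\pm1}$ are bounded by powers of $|\ln x|$. Then (7) gives the first formula of (9). The matrix $C^{-1}Q(0)$ is lower triangular, with diagonal $(\omega,\omega^{-1})$. Also
$$
x\cdot x^\kappa\hat A_ix^{-\kappa}=(\hat A_i)_{21}\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)+O(x).
$$
This gives the second formula.

### 4.5 Case (c)

Let $\sigma$ be an inner exponent, and choose the basis so that its eigenvector is $v=(1,0)^T$. Then $M$ is upper triangular, with diagonal $e^{\pm i\pi\sigma}$. We take it diagonal if $\sigma\notin\mathbb Z$. It is the monodromy of
$$
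\Phi(z)=z^Dz^R,\qquad D=\tfrac\sigma2\sigma_3,\tag{12}
$$
where $R$ is strictly upper triangular, and $R=0$ unless $\sigma\in\mathbb Z$. Extend the two bundles to the nodes by the frames $\Phi(\mu)$ and $\Phi(\lambda)$. Both have degree 0.

In $\mathcal E_{\rm in}$ the flat line of $v$ has degree $\sigma/2-\sigma/2=0$. An extension of $\mathcal O$ by $\mathcal O$ is trivial. So there is an upper triangular frame $\Psi_{\rm in}=G_{\rm in}(\mu)\Phi(\mu)$ with $G_{\rm in}(\infty)=I$.

The connection on $\mathcal E_{\rm out}$ is logarithmic at $0$, because $\Phi'\Phi^{-1}=D/\lambda+\lambda^{\sigma-1}R$. Its flat lines have degree at most 0:

- If the line of $v$ is flat in $\mathcal E_{\rm out}$, with outer exponent $s$, its degree is $(s+\sigma)/2\le0$, by $(*)$.
- Any other flat line forces $R=0$ and has exponent $-\sigma/2$ at the node. Its degree is $(s-\sigma)/2\le0$, because $\Re\sigma$ is maximal.

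By Lemma 4, $\mathcal E_{\rm out}$ is trivial in general position. So $\Psi_{\rm out}=CG_{\rm out}(\lambda)\Phi(\lambda)$ with $G_{\rm out}(0)=I$.

The matrix
$$
T=\Phi(\lambda)\Phi(\lambda/x)^{-1}=(I+\lambda^\sigma R\ln x)\,x^D
$$
is holomorphic and invertible in $\lambda$. Take $\Phi_-=\Psi_{\rm out}$ and $\Phi_+=CG_{\rm out}T\,\Psi_{\rm in}(\lambda/x)$. Then $\Phi_+\Phi_-^{-1}$ is conjugate, by the fixed matrix $CG_{\rm out}$, to $TG_{\rm in}(\lambda/x)T^{-1}$. Since $G_{\rm in}$ is upper triangular and $\Re\sigma>0$, this is $I+O(x\ln x)$. Lemma 2 gives (8).

If $\sigma$ is an outer exponent, repeat the argument in the coordinate $x/\lambda$. The global frame is then normalized at another point, which multiplies it on the left by a matrix depending only on $x$. Theorem 1 is proved. □

## 5 The Connection Problem

The limit systems have the monodromy matrices of the solution. So the connection problem is reduced to the monodromy problem for two systems with fewer poles. For PVI both are hypergeometric. We give the formulae for ${\rm Tr}\,M\ne\pm2$, the range treated in [6]. They are those of Jimbo [10], rewritten so that no value of the $\theta$'s is excluded. Put
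$$
m(\sigma;\theta,\theta')=\frac{e^{i\pi\sigma}\cos\pi\theta-\cos\pi\theta'}{i\sin\pi\sigma},\qquad
\chi(\sigma;\theta,\theta')=\frac{2\pi i\,\Gamma(1+\sigma)^2}{\prod_{\pm,\pm}\Gamma\big(1+\frac{\sigma\pm\theta\pm\theta'}2\big)}.
$$

For $0<x<1$ take a base point in $(x,1)$, with $\ln\lambda$ and $\ln\mu$ real. Let $M_x$ and $M_1$ correspond to the counterclockwise loops which reach $x$ and $1$ along the real axis. Choose the loop around $0$ so that $M_xM_0=M$.

**Proposition 2.** *Let $\theta_0,\theta_x,\theta_1,\theta_\infty$ be arbitrary, and take any solution with ${\rm Tr}\,M\neq\pm2$. After replacing $\sigma$ by $2-\sigma$ if necessary in case (b), the limit systems can be taken Fuchsian, with*
$$
\Psi_{\rm in}=(I+O(1/\mu))\mu^D,\qquad\Psi_{\rm out}=C(I+O(\lambda))\lambda^D,\qquad D=\tfrac\sigma2\sigma_3.\tag{13}
$$
*Put $U=\hat A_x$ and $V=C^{-1}\hat A_1C$. Then $M=e^{2\pi iD}$ and*
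$$
M_x=\begin{pmatrix}m(\sigma;\theta_x,\theta_0)&\chi(\sigma;\theta_x,\theta_0)\,U_{12}\\ \chi(-\sigma;\theta_x,\theta_0)\,U_{21}&m(-\sigma;\theta_x,\theta_0)\end{pmatrix}.\tag{14}
$$
*The matrix $M_1$ is given by (14) with $(\sigma,\theta_x,\theta_0,U)$ replaced by $(-\sigma,\theta_1,\theta_\infty,V)$. In case (b),*
$$
\xi=\frac{U_{21}}{\sigma-1}\,x^{\frac{1-\sigma}2},\qquad\omega=x^{\frac{\sigma-1}2}-\frac{U_{21}V_{12}}{(\sigma-1)^2}\,x^{\frac{1-\sigma}2}.\tag{15}
$$

*Proof.* In cases (a) and (c), the form (13) was obtained in Section 4.

In case (b), take $\Lambda$ diagonal. Since $\omega\not\equiv0$, we may assume $(u_{\rm out})_1(u_{\rm in})_2\ne0$, after exchanging the two eigenvectors if necessary. This exchange replaces $\sigma$ by $2-\sigma$. Automorphisms of the bundles then make $G_{\rm in}(\infty)$ lower triangular and $G_{\rm out}(0)$ upper triangular. Now $\mu^\kappa G_{\rm in}\mu^{-\kappa}$ and $\lambda^\kappa G_{\rm out}\lambda^{-\kappa}$ are holomorphic and invertible at the nodes. As $\kappa+\Lambda=D$, we obtain (13). The first coefficients of the series (13) give $u_{\rm in}=(U_{21}/(\sigma-1),1)$ and $u_{\rm out}=(1,V_{12}/(\sigma-1))$, hence (15).

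The diagonal of (14) follows from ${\rm Tr}\,M_x=2\cos\pi\theta_x$ and ${\rm Tr}(M_x^{-1}M)=2\cos\pi\theta_0$.

For the other entries, let $U$ be generic. Put $z=1/\mu$ and $a_\pm=(\theta_x\pm\theta_0-\sigma)/2$. The first row of $\Psi_{\rm in}$ is $z^{-\sigma/2}(1-z)^{\theta_x/2}\big(F_1,\,-\frac{U_{12}}{1+\sigma}F_2\big)$, where
$$
F_1={}_2F_1(a_+,a_-;-\sigma;z),\qquad F_2=z^{1+\sigma}\,{}_2F_1(a_++1+\sigma,\,a_-+1+\sigma;\,2+\sigma;\,z).
$$
Let $P$ be Gauss's matrix expressing $(F_1,F_2)$ in the solutions with exponents $0$ and $-\theta_x$ at $z=1$. Then
$$
\det P=\frac{1+\sigma}{\theta_x},\qquad P_{12}P_{22}=\frac{\Gamma(2+\sigma)^2\,\Gamma(\theta_x)\Gamma(-\theta_x)}{\prod_{\pm,\pm}\Gamma\big(1+\frac{\sigma\pm\theta_x\pm\theta_0}2\big)}.
$$
The $(1,2)$ entry of $P^{-1}e^{i\pi\theta_x\sigma_3}P$ is $2i\sin(\pi\theta_x)P_{12}P_{22}/\det P$. Multiplying it by $-U_{12}/(1+\sigma)$ gives $(M_x)_{12}$. The entry $(2,1)$ follows by exchanging the basis vectors.

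For fixed $\sigma$, both sides of (14) are entire functions of $U$, since $\theta_x^2=-4\det U$ and $\theta_0^2=-4\det(D-U)$. So (14) holds for all $U$. The substitution $\lambda=1/\mu$ gives $M_1$. □

The traces ${\rm Tr}(M_xM_1)$ and ${\rm Tr}(M_0M_1)$ follow by matrix multiplication. The critical points $x=1,\infty$ are treated by relabeling the poles.

## 6 The Full Expansion

### 6.1 Statement

We allow nested collisions. Take a finite tree, attach a sphere $X_v$ to each vertex $v$, and distribute the $n+1$ poles among the spheres. The sphere containing $\infty$ is the *root*. To each half-edge $h$ at $v$ attach a disc in $X_v$, with a conformal coordinate $z_h$, $|z_h|<1$. Its center is a *node*. The discs are disjoint and contain no pole.

For an edge $e=\{h,\bar h\}$ and $0<|q_e|<1$, remove the discs $|z_h|\le|q_e|$ and $|z_{\bar h}|\le|q_e|$, and glue by $z_hz_{\bar h}=q_e$. The result is a sphere with $n+1$ poles which depend holomorphically on $q$. The collision (4) has one edge, with $z_h=\lambda$, $z_{\bar h}=1/\mu$ and $q=x$. When all the $z_h$ are Möbius coordinates, the coordinate of the root serves as $\lambda$, and $\rho=1$.

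On each neck choose a logarithm $\Lambda_h$ of the monodromy, in Jordan form, and put $\Lambda_{\bar h}=-\Lambda_h$. Let $\nu_{e,a}$ be the eigenvalues of one of the two. Denote by $\mathcal T$ the ring of series
$$
\sum_{p,m}P_{p,m}(\ell)\prod_e q_e^{p_e}w_e^{m_e},\qquad p_e\ge0,\quad m_e\in\mathbb Z^N,\tag{16}
$$
with the following two properties:

- The $P_{p,m}$ are polynomials, and the nonzero terms satisfy $|m_e|^2\le c_0(p_e+1)$ and $\deg_{\ell_e}P_{p,m}\le c_0(p_e+1)$ for some constant $c_0$.
- Expanded in monomials, the series converges absolutely for all $|q_e|<1$, $w_e\in(\mathbb C^*)^N$ and $\ell_e\in\mathbb C$.

Such a series is evaluated at $\ell_e=\ln q_e$ and $w_{e,a}=q_e^{\nu_{e,a}}$. It is then holomorphic on the whole universal covering of the punctured polydisc.

**Theorem 3.** *Take any solution of (2) which is holomorphic at one point of the family. There are constant matrices $\hat A_i$, and matrices $\Theta_i$ with entries in $\mathcal T$ and $\det\Theta_i\not\equiv0$, such that*
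$$
\rho^{A_\infty}A_i\,\rho^{-A_\infty}=\Theta_i\hat A_i\Theta_i^{-1},\qquad i=1,\dots,n.
$$
*The variable $\ell_e$ is absent if the monodromy along the neck $e$ is diagonalizable.*

The proof follows the determinant construction of [5, 3]. The added ingredient is a finite block of equations, which makes it unnecessary for the auxiliary bundles to be trivial.

### 6.2 Proof of Theorem 3

As in Section 2.2, cut $\mathcal E$ into bundles $\mathcal E_v$, with frames $z_h^{\Lambda_h}$ at the nodes. Choose a frame $\Psi_v$ of $\mathcal E_v$ away from the nodes, meromorphic at the nodes and normalized at $\infty$. Let $\hat A_i$ be its residues. On a disc write $\Psi_v=G_h(z_h)z_h^{\Lambda_h}$, and expand a section as
$$
f=\sum_{j\in\mathbb Z}f_{h,j}\,z_h^{\,j+\Lambda_h}.
$$

Let $F_v$ be the space of sections of $\mathcal E_v$ with poles of order at most $J$ at the nodes. On the root we also require that they vanish at $\infty$. Take $J\geq1$ at least equal to the pole orders of the $G_h$, and so large that the corresponding $H^1$ vanish. Since $\sum_v\deg\mathcal E_v=0$, the Riemann–Roch theorem gives
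$$
\dim\bigoplus_vF_v=(2J+1)N\cdot\#\{\text{edges}\}.\tag{17}
$$

*Step 1: prescribed principal parts.* Fix a point of $X_v$ outside the discs; on the root take $\infty$. For $j>J$ let $R_{h,j}$ be the rational matrix which vanishes at this point, has its only pole at the node $h$, and has there the principal part of $z_h^{-j}G_h^{-1}$. Put $B_{h,j}=R_{h,j}\Psi_v$. Apart from its term $z_h^{-j+\Lambda_h}$, the matrix $B_{h,j}$ has poles of order at most $J$ at the nodes.

For any $r<1$, consider the Cauchy integral of $z_h^{-j}G_h^{-1}$ over $|z_h|=r$, in an affine coordinate which is infinite at the chosen point. It equals $R_{h,j}$ outside the contour and $R_{h,j}-z_h^{-j}G_h^{-1}$ inside. It is $O(r^{-j})$ away from the contour. Cauchy's inequalities then give, for every $r<1$,
$$
(B_{h,j})_{h',j'}=O(r^{-j-j'})\quad(j'\ge-J),\qquad R_{h,j}(t_i)=O(r^{-j}).\tag{18}
$$

*Step 2: a linear system.* On the pieces, a global section vanishing at $\infty$ has the form
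$$
f=\varphi+\sum_{h}\sum_{j>J}u_{h,j}B_{h,j},\qquad\varphi\in\bigoplus F_v,\quad u_{h,j}=f_{h,-j}.
$$
The gluing conditions are
$$
f_{h,-j}=q_e^{\,j}\,f_{\bar h,j}\;q_e^{\Lambda_{\bar h}}.\tag{19}
$$
It suffices to impose them for $j\ge1$ and both half-edges, and for $j=0$ and one half-edge. By (17), the number of scalar equations with $j\le J$ equals the number of coordinates of $\varphi$. Pair them in any order. Pair each equation with $j>J$ with the unknown $u_{h,j}$.

In (19) write $q_e^{\Lambda_{\bar h}}=e^{\pm\ell_e\mathcal N_e}\,{\rm diag}(w_e)^{\pm1}$, with $\mathcal N_e$ nilpotent. Regard $q$, $w$ and $\ell$ as independent variables.

*Step 3: the determinant.* Choose $r<1$ with $|q_e|\le r^4$ for all $e$. Put $u_{h,j}=r^{2j}\tilde u_{h,j}$ and divide the corresponding equation by $r^{2j}$. By (18), the matrix of the system differs from the identity by entries which are $O(r^{j+j'})$, where the indices of the finite block count as 0. These entries are absolutely summable, locally uniformly in $(q,w,\ell)$. So the von Koch determinant $\Theta$ exists and is holomorphic, and Cramer's rule and the Fredholm alternative hold for bounded $\tilde u$. It does not depend on $r$, being the limit of the finite principal minors.

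Return to the actual values of $w$ and $\ell$. A global section has $u_{h,j}=O(r^{3j})$, so it gives a bounded solution. Conversely, for a bounded solution, (18) and (19) give $f_{h,j}=O(r_1^{-j})$ and $f_{h,-j}=O((|q_e|/r_1)^j)$ as $j\to+\infty$, for every $r_1<1$. So the Laurent series converge on the necks and define a global section.

Hence $\Theta\ne0$ exactly when $\mathcal E$ has no nonzero section vanishing at $\infty$. As $\deg\mathcal E=0$, this means that $\mathcal E$ is trivial. In particular, $\Theta\neq0$ at the initial point.

To get a row of the normalized frame $\Psi$, add the corresponding row of $\Psi_{\rm root}$ to $f$ on the root, and solve the resulting inhomogeneous system. Let $t_i\in X_v$. Each entry of $\Psi\Psi_v^{-1}$ at $t_i$ is an affine function of the unknowns, with coefficients bounded by (18). By Cramer's rule it is a bordered determinant divided by $\Theta$. Let $\Theta_i$ be the matrix of these bordered determinants. It is invertible where $\Theta\ne0$, and the residue of $\Psi$ at $t_i$ is $\Theta_i\hat A_i\Theta_i^{-1}$. Now apply Lemma 1.

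*Step 4: the shape of the series.* The determinants are holomorphic in $(q,w,\ell)$, so their Laurent series converge absolutely. Expand them multilinearly in the rows. The row of index $(h,j,a)$ contributes either the factor 1, or $q_e^jw_{e,a}^{\pm1}$ times a polynomial of degree less than $N$ in $\ell_e$.

To produce $w_{e,a}^{m}$ one needs $|m|$ different values of $j\ge0$. Hence
$$
p_e\ge\tfrac12\sum_a|m_{e,a}|\,(|m_{e,a}|-1).
$$
At most $p_e+N$ rows of the edge $e$ contribute a factor other than 1, which bounds the degree in $\ell_e$. So the determinants belong to $\mathcal T$. □

For one edge, the rows with $j>\max(p,J)$ are rows of the identity modulo $q^{p+1}$. So *each coefficient of (16) is computed from a finite determinant*.

### 6.3 Convergence on the whole universal covering

**Corollary.** *Let $x=\vartheta_2^4(q)/\vartheta_3^4(q)$, with $q=e^{i\pi\tau}$. Every solution $y\not\equiv0,1,x$ of PVI, for any $\alpha,\beta,\gamma,\delta$, is a quotient of two series*
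$$
\sum_{p\ge0}\ \sum_{|m|^2\le c_0(p+1)}P_{p,m}(\ln q)\,q^{\,p+m_1\nu_1+m_2\nu_2}
$$
*which converge absolutely for all $\Im\tau>0$, that is, on the whole universal covering of $\mathbb C\setminus\{0,1\}$.*

*Proof.* Use one edge, with the coordinates $z,z'$ defined by $\lambda=4z/(1+z)^2$ and $1/\mu=4z'/(1+z')^2$. The discs are the complements of the slits $[1,\infty]$ and $[0,1]$.

The glued surface is the annulus $|q|\le|z|\le1$, with the identifications $z\sim1/z$ and $z\sim q^2/z$ on its two boundary circles. This is the quotient of the torus $\mathbb C^*/q^{2\mathbb Z}$ by $z\mapsto1/z$. The poles are the four branch points $z=-q,q,1,-1$. Sending them to $0,x,1,\infty$ gives the stated modular function.

Apply Theorem 3. Formula (3) is invariant under conjugation by the diagonal matrix $\rho^{A_\infty}$, and $x(q)\in\mathcal T$. □

The use of the nome goes back to Zamolodchikov's work on conformal blocks [18]. The same geometry is the "pillow" of [12].

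## 7 Proof of Theorem 2

The difficulty is that the first terms of the series (16) may vanish or cancel one another. We need a bound on the depth of this cancellation which is uniform over a non-compact set of solutions.

**Lemma 3.** *Let $\Sigma$ be any subset of a complex affine space. Let $u\mapsto\nu(u)\in\mathbb C^N$ be a linear map whose real part is bounded on $\Sigma$. Consider formal series*
$$
F_u=\sum_{|m|^2,\ l\,\le\,c_0(p+1)}c_{p,m,l}(u)\,x^{\,p+m\cdot\nu(u)}(\ln x)^l .
$$
*Suppose that each $c_{p,m,l}$ is a quotient of polynomials whose denominator has no zero on $\Sigma$. Then there is $K_1$ such that the following holds for each $u\in\Sigma$, after equal exponents are collected. Either all the coefficients of $F_u$ vanish, or there is a nonzero term whose exponent has real part at most $K_1$.*

*Proof.* On $\Sigma$,
$$
\Re(p+m\cdot\nu)\ge p-c_1\sqrt{p+1}\tag{20}
$$
for some constant $c_1$. We use induction on the dimension of the Zariski closure $Z$ of $\Sigma$. Treating its components separately, we may assume that $Z$ is irreducible.

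Group together the exponents $p+m\cdot\nu(u)$ which coincide identically on $Z$. Each group is finite, by (20). If the total coefficient of every group and every power of $\ln x$ vanishes on $\Sigma$, there is nothing to prove. Otherwise choose a total coefficient $c(u)$ which does not. Let $e(u)$ be its exponent, and put $K_0=\sup_\Sigma\Re e$.

By (20), only finitely many other groups have an exponent $e'$ with $\Re e'\le K_0$ somewhere on $\Sigma$. Let $Z'\subset Z$ be the union of the zero set of the numerator of $c$ and of the sets $\{e=e'\}$. It is a proper subvariety. For $u\in\Sigma\setminus Z'$ the chosen term survives the collection. For $\Sigma\cap Z'$, which is empty if $\dim Z=0$, we use the induction hypothesis. □

*Proof of Theorem 2.* Take $\Lambda$ in Jordan form, with $0\le\Re\nu_a<1$. By Lemma 5, $\kappa$ and $\kappa'$ are bounded in terms of $N,n,h$. So there are finitely many choices for them and for the sizes of the Jordan blocks. Fix one choice.

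The pole orders of the limit systems are then bounded. Let $u$ be the finite list made of $b$, the $c_j$, $\nu$, $C$, $G_{\rm in}(\infty)$, $G_{\rm out}(0)$ and the coefficients of the two limit systems. Let $\Sigma$ be the set of the lists which come from the solutions under consideration.

Substitute (6) into the limit systems. The $l$-th Taylor coefficient of $G_{\rm in}$ or $G_{\rm out}$ is obtained from the preceding ones by inverting $l\pm{\rm ad}\,\Lambda$, with $l\ge1$. This operator is invertible on $\Sigma$. So all the Taylor coefficients of $G_{\rm in}^{\pm1}$ and $G_{\rm out}^{\pm1}$ are rational functions of $u$, with denominators which do not vanish on $\Sigma$.

In Section 6.2 take $J\ge\max(|\kappa_a|,|\kappa'_a|,1)$, and take $\mu=0$ as the chosen point of the inner sphere. The spaces $F_v$ have the following bases:

- $\mu^l$ times the $a$-th row of $\Psi_{\rm in}$, for $0\le l\le J-\kappa_a$;
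- $\lambda^{-l}$ times the $a$-th row of $C^{-1}\Psi_{\rm out}$, for $1\le l\le J+\kappa'_a$.

Each coefficient of $\Theta_i$ comes from a finite determinant, so it is a rational function of $u$ of the same kind. By Theorem 3, $f=F_1/F_0$, where $F_0=\prod_i(\det\Theta_i)^{\deg f}\not\equiv0$. Both $F_0$ and $F_1$ satisfy the hypotheses of Lemma 3.

If all the collected coefficients of $F_1$ vanish, then $f\equiv0$. Otherwise let $F$ be $F_0$ or $F_1$, and let $r_F$ be the least real part of an exponent with nonzero collected coefficient. By Lemma 3, $r_F\le K_1$. By (20), $r_F$ is also bounded below, and the terms with real part $r_F$ have bounded $p$, $m$ and $l$. So their exponents and coefficients come from finite lists. Write their sum as $x^{r_F}L(x)$.

It remains to estimate the terms whose exponents have real part greater than $r_F$. By (20), these real parts are at least $r_F+\epsilon+\epsilon'(p+1)$, for some $\epsilon,\epsilon'>0$. The absolute values of the coefficients with given $p$ have sum $O(2^p)$, by convergence at $q=\frac12$, $w=1$, $\ell=1$. In a sector, $|x^{i\Im(m\cdot\nu)}|\le c_2^{\,p+1}$. So the sum of these terms is
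$$
O\Big(|x|^{r_F+\epsilon}\sum_p\big(2c_2|x|^{\epsilon'}|\ln x|^{c_0}\big)^{p+1}\Big)=O(|x|^{r_F+\epsilon}).
$$
Thus $F=x^{r_F}(L+O(x^\epsilon))$, and (11) follows. □

## Appendix: Splitting Types

The first lemma is a genus zero form of a theorem of Heu [9]. The second is the standard argument of Bolibruch [1]. We include short proofs.

**Lemma 4.** *Let $\mathcal F_t\cong\mathcal O(a)\oplus\mathcal O(a')$, $a\ge a'$, be the isomonodromic deformation of a rank two logarithmic connection, with all the marked points $t_i$ moving freely. The difference $a-a'$ takes its minimum value off a proper analytic subset, which is invariant under Möbius transformations. If this minimum is at least 2, then $\mathcal O(a)$ is flat off that subset.*

*Proof.* The first statement follows from semicontinuity and from the Möbius invariance of the deformation. Where $a-a'$ is minimal and positive, the subbundles $\mathcal O(a)$ form a holomorphic line subbundle $L$ on the total space.

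Take a coordinate in which all the $t_i$ are finite. The second fundamental form $\psi$ of $L$ is a 1-form with values in ${\rm Hom}(L,\mathcal F/L)$. Near $\lambda=t_i$ it equals $\psi_i\,d\ln(\lambda-t_i)$ plus a holomorphic form.

On each sphere, the coefficient of $dt_i$ in $\psi$ has at most a simple pole, at $t_i$. So it is a section of $\mathcal O(a'-a+1)$, and it vanishes if $a-a'\ge2$. Hence $\psi_i=0$ at $\lambda=t_i$, for every $i$. The restriction of $\psi$ to the sphere is then a holomorphic section of $\mathcal O(a'-a-2)$, so it is zero. □

With three marked points the Möbius group acts transitively, and the exceptional set is empty.

**Lemma 5.** *Let $\bigoplus_{l=1}^N\mathcal O(a_l)$ carry a logarithmic connection with $m\ge2$ poles. If the eigenvalues of the residues have real parts in $[-h,h]$, then $|a_l|\le m(h+N)$.*

*Proof.* Order the $a_l$ decreasingly. If $a_l-a_{l+1}>m-2$, the sum of the first $l$ summands is flat, because its second fundamental form is a section of a sum of line bundles of negative degree. Cut at all such gaps.

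Each successive quotient carries a logarithmic connection whose residues have eigenvalues among the original ones. By the Fuchs relation, the average of its $a_l$ is at most $mh$ in absolute value. Inside one quotient, the $a_l$ differ by at most $Nm$. □

## References

[1] D. V. Anosov, A. A. Bolibruch, *The Riemann–Hilbert Problem*, Vieweg, 1994.

[2] A. A. Bolibruch, On isomonodromic confluence of Fuchsian singularities, *Proc. Steklov Inst. Math.* 221 (1998).

[3] M. Cafasso, P. Gavrylenko, O. Lisovyy, Tau functions as Widom constants, *Comm. Math. Phys.* 365 (2019); arXiv:1712.08546.

[4] A. S. Fokas, A. R. Its, A. A. Kapaev, V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann–Hilbert Approach*, AMS, 2006.

[5] P. Gavrylenko, O. Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions, *Comm. Math. Phys.* 363 (2018).

[6] D. Guzzetti, Solving the sixth Painlevé equation: towards the classification of all the critical behaviors and the connection formulae, arXiv:1010.1895.

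[7] D. Guzzetti, Tabulation of Painlevé 6 transcendents, *Nonlinearity* 25 (2012); arXiv:1108.3401.

[8] D. Guzzetti, Matching procedure for the sixth Painlevé equation, *J. Phys. A* 39 (2006).

[9] V. Heu, Stability of rank 2 vector bundles along isomonodromic deformations, *Math. Ann.* 344 (2009).

[10] M. Jimbo, Monodromy problem and the boundary condition for some Painlevé equations, *Publ. RIMS* 18 (1982).

[11] M. Jimbo, T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, *Physica D* 2 (1981).

[12] J. Maldacena, D. Simmons-Duffin, A. Zhiboedov, Looking for a bulk point, *JHEP* 01 (2017) 013.

[13] B. Malgrange, Sur les déformations isomonodromiques I. Singularités régulières, *Progr. Math.* 37, Birkhäuser, 1983.

[14] M. Sato, T. Miwa, M. Jimbo, Holonomic quantum fields II, *Publ. RIMS* 15 (1979).

[15] S. Shimomura, The sixth Painlevé transcendents and the associated Schlesinger equation, *Publ. RIMS* 51 (2015).

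[16] Q. Tang, X. Xu, The boundary condition for some isomonodromy equations, arXiv:2402.07269.

[17] I. V. Vyugin, Expansions for solutions of the Schlesinger equation at a singular point, arXiv:1212.2176.

[18] Al. B. Zamolodchikov, Conformal symmetry in two-dimensional space: recursion representation of conformal block, *Theoret. and Math. Phys.* 73 (1987).
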